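# Magic number 9 in random layered networks of tanh units

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest number $M$ of parallel paths for which a random feed-forward network of tanh units, with Gaussian couplings and zero thresholds, can be chaotic. Simulations have placed this number near 7. We prove that it is exactly 9. For $M\le 8$ no steepness of the units gives a positive Lyapunov exponent, while for every $M\ge 9$ the steepness $\beta=3$ does. Convexity arguments reduce the proof to a short table of Gaussian integrals, which are evaluated with error bounds. We also show that the number depends on the sigmoid.

Genes, signaling proteins and neurons respond to their inputs in a switch-like manner, and they are often arranged in cascades with much cross-talk. Such a cascade can sort its inputs reliably only if small differences between them are not amplified from layer to layer. It is therefore natural to ask how many parallel paths it can carry before amplification becomes possible.

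Ishihara and Kaneko [1] posed this question for random layered networks. Their simulations showed chaos setting in at about seven paths. They proposed that this number is universal, gave a heuristic explanation that compares $(M-1)!$ with $2^M$, and pointed to Miller's magic number $7\pm2$ for short-term memory [2].

Later work has mostly concerned wide networks. The transition to chaos is known at infinite width [3], and its finite-width behavior has been simulated [4]. Closest to our problem, Caesar [5] computed the $1/M$ correction to the Lyapunov exponent. He separated the effects of fluctuations and of the alignment of a perturbation with the signal, and tested the result numerically for $M\ge16$. At fixed width, exact exponents are known for linear and leaky-ReLU units [6], and the Markov chain of the signal norm has been studied for tanh units [7]. To our knowledge, the smallest chaotic width has not been determined. Here we find it, with no expansion in $1/M$ and no simulation.

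We take the main model of Ref. [1],
$$x^l_i=\tanh\Big(g\sum_{k=1}^M\epsilon^l_{ik}x^{l-1}_k\Big),\qquad g=\beta/\sqrt M,\tag{1}$$
where the $\epsilon^l_{ik}$ are independent standard Gaussians. Let $J^l$ be the Jacobian of layer $l$, and put $\lambda_l=l^{-1}\ln\|J^l\cdots J^1\|$. The zero state loses stability at $\beta_0=\sqrt{M/2}\,e^{-\psi(M/2)/2}>1$, where $\psi$ is the digamma function [1,6].

**Theorem.** *Fix $M$, $\beta>0$ and a nonzero input $x^0\in[-1,1]^M$. The following hold with probability one.*

*(a) If $M\le8$, then $\limsup\lambda_l\le0$. The inequality is strict for $\beta\ne\beta_0$.*

*(b) If $M\ge9$ and $\beta=3$, then $\liminf\lambda_l>0$.*

We start from the Gaussian reduction that is also used in Ref. [5]. Follow a tangent vector $v^l=J^lv^{l-1}$. At a given layer put $\tau=g^2|x|^2\le\beta^2$, and let $c$ be the cosine of the angle between $x$ and $v$. Given the past, the next layer is
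$$x_i'=\tanh u_i,\quad v'=g|v|D\xi,\quad u=\sqrt\tau\,z,\quad \xi=cz+\sqrt{1-c^2}\,y.\tag{2}$$
Here $z,y$ are independent standard Gaussian vectors, and $D$ is diagonal with entries $a_i=\operatorname{sech}^2u_i$. We write $X_i=\tanh^2u_i$ and $s=\ln\tau$, and define
$$N_M(\tau)=E\ln|Dy|^2,\quad R_M(\tau)=E\ln\sum_iX_i,\quad F_M=N_M-R_M+s.$$
Thus $F_M$ is the mean increment of $\ln(|v|^2/|x|^2)$ when $c=0$. With the weights $w_i=a_i^2y_i^2/|Dy|^2$ we set $\langle f\rangle_M=E\sum_iw_if(u_i)$, and
$$\gamma_M=\langle2u\tanh u\rangle_M=-\frac{dN_M}{ds},\quad\rho=\langle\tanh^2u\rangle_8,\quad\kappa=\langle u^2\rangle_8/\tau.$$

We will often use the martingale law of large numbers: a sum of $l$ increments with bounded conditional second moments differs from the sum of their conditional means by $o(l)$, almost surely. Since $\tau\le\beta^2$, it applies to $\ln|v|^2$, $\ln|x|^2$ and $\tau$.

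The proof needs three general facts. First, we show that

*(I) $N_M$ and $R_M$ are concave in $s$, and $N_M$ is convex in $\tau$. As $\tau$ grows, $\rho$ and $N_{M+1}-N_M$ increase, while $\kappa$ and $R_{M+1}-R_M$ decrease. Also $F_M\le F_{M+1}$.*

Let $Y_i$ stand for either $a_i^2y_i^2/2$ or $X_i$. Put $q_t(u)=E[1-e^{-tY}\mid u]$ and $L=1-Eq_t$. Inserting $1/\sum Y_i=\int_0^\infty e^{-t\sum Y_i}dt$ and integrating by parts gives
$$E\frac{\sum_iY_if(u_i)}{\sum_iY_i}=\int_0^1M(M-1)L^{M-2}(1-L)\,\frac{E[q_tf]}{E[q_t]}\,dL,\tag{3}$$
where $t$ is regarded as a function of $L$ and $\tau$. The Beta distribution of $L$ in (3) moves upward with $M$. For $M=1$ it is to be read as a point mass at $L=0$.

Let $f$ increase with $|u|$. At fixed $t$ the quotient on the right of (3) increases with $\tau$, because the Gaussian family has a monotone likelihood ratio in $|u|$. Its dependence on $t$ differs in the two cases.

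For $Y=a^2y^2/2$ we have $q_t=1-r$, where
$$r=(1+ta^2)^{-1/2}.$$
Then $\partial\ln q_t/\partial\ln t=r(1+r)/2$ increases with $|u|$, so the quotient increases with $t$. Moreover, $t$ increases with $\tau$ and decreases with $L$. Hence $\langle f\rangle_M$ increases with $\tau$ and decreases with $M$. This applies to $\gamma_M$ and $\rho$.

For $Y=X$, the derivative $\partial\ln q_t/\partial\ln t=tX/(e^{tX}-1)$ decreases with $|u|$, and $t$ decreases with both $\tau$ and $L$. Hence (3) increases with both $\tau$ and $M$. Now $dR_M/ds$ is the average (3) of the decreasing function $2u/\sinh2u$, so it decreases with both. It follows that $dF_M/ds$ increases with $M$. Since $F_M\to0$ as $\tau\to0$, we get $F_M\le F_{M+1}$.

Next, the $s$-derivative of $\sum w_iz_i^2$ is minus the covariance of $z_i^2$ and $2u_i\tanh u_i$ under the weights $w_i$. This covariance is nonnegative, so $\kappa$ decreases. Lastly, each $\ln a_i$ is convex in $\tau$, and therefore so is $\ln|D\xi|^2$ for every $z$ and $\xi$. This proves (I).

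We also record a bound for small signals. From $\tanh^2u\ge u^2e^{-2u^2/3}$, Jensen's inequality and $E\sum z_i^4/|z|^2=3M/(M+2)$,
$$R_M(\tau)-s\ge N_M(0)-\frac{2M}{M+2}\,\tau,\qquad N_M(0)=\psi(M/2)+\ln2.\tag{4}$$

Second, we show that alignment with the signal slows the growth of a perturbation. Let $A(u)=\operatorname{sech}^4u\;e^{-\mu\tanh^2u}$ with $\mu\ge0$. Put $S=\sum_iA(u_i)\xi_i^2$ and $G(c)=E\ln S$.

*(II) $G$ decreases with $|c|$. For $M=8$,*
$$G(c)\le G(0)-K(\kappa)c^2,\qquad K(\kappa)=\min\{1-\kappa,\ \kappa-1-\ln\kappa\}.\tag{5}$$

Take $c\ge0$ and $\varepsilon>0$. Gaussian integration by parts gives
$$\frac{d}{dc}E\ln(\varepsilon+S)=2\sqrt\tau\,E\sum_iA'(u_i)\xi_i\,\frac{\varepsilon+S-A(u_i)\xi_i^2}{(\varepsilon+S)^2}.$$
The $i$-th term has the sign of $-z_i\xi_i$, and its modulus depends only on the absolute values of the coordinates. Given these, $z_i\xi_i$ is at least as likely to be positive as negative. The derivative is thus nonpositive, and $\varepsilon\to0$ gives the first claim.

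For the second claim, fix $z$ and put $b=cz/\sqrt{1-c^2}$, $A_i=A(u_i)$ and $\tilde r_i=(1+tA_i)^{-1/2}$. Then
$$E_y\,e^{-t\sum A_i(y_i+b_i)^2/2}=e^{-\sum b_i^2(1-\tilde r_i^2)/2}\prod_j\tilde r_j.$$
Use $\ln(Y/Y')=\int_0^\infty(e^{-tY'}-e^{-tY})\,dt/t$ and $1-e^{-w}\le w$. They show that the shift by $b$ raises the mean logarithm by at most
$$\sum_ib_i^2\int_0^\infty\frac{1-\tilde r_i^2}{2}\prod_j\tilde r_j\,\frac{dt}t=\sum_ib_i^2\,E_y\frac{A_iy_i^2}{\sum_jA_jy_j^2}.$$
The last weights are the $w_i$ reweighted by a decreasing function of $|z_i|$, so the average over $z$ is at most $\kappa c^2/(1-c^2)$. Therefore
$$G(0)-G(c)\ge d(c^2),\qquad d(w)=-\ln(1-w)-\frac{\kappa w}{1-w}.$$

The function $d''$ changes sign at most once, from plus to minus. Hence the minimum of $d(w)/w$ on $[0,1-\kappa]$ lies at an end. As $d'(0)=1-\kappa$ and $d(1-\kappa)=\kappa-1-\ln\kappa$, this proves (5) for $c^2\le1-\kappa$. For larger $c^2$, monotonicity gives $G(0)-G(c)\ge d(1-\kappa)\ge K(\kappa)$.

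Third, we bound the cost of alignment from above. Let $\Pi$ project onto the hyperplane orthogonal to $x'$, and put
$$\Lambda_M(\tau)=E\ln\big(|Dy|^2/|\Pi Dy|^2\big).$$
By (2), the length of the component $v_\perp$ of $v$ orthogonal to the signal is multiplied in one layer by $g|\Pi D(y+b)|$. Anderson's inequality [8] states that shifting a centered Gaussian vector cannot increase the probability of a symmetric convex set. Given $z$, the factor is thus stochastically at least $g|\Pi Dy|$.

Choose $v^0$ not parallel to $x^0$. Cut off the increments of $\ln|v_\perp|^2$ at a large upper level, so that the law of large numbers applies, and then let that level grow. This gives the first half of

*(III) For $M\ge2$, with the bar denoting an average over the first $l$ layers,*
$$2\lambda_l\ge\ln g^2+\overline{N_M(\tau)-\Lambda_M(\tau)}-o(1),\tag{6}$$
$$\Lambda_M\le\psi(M/2)-\psi\big((M-1)/2\big).\tag{7}$$

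To prove (7), recall that the restriction of a positive matrix $B$ to the hyperplane with unit normal $e$ has determinant $(e\cdot B^{-1}e)\det B$. With $B=1+tD^2$ and $P=\prod_ir_i$, this yields
$$E_y\,e^{-t|\Pi Dy|^2/2}=P\Big(\sum_iX_i\Big/\sum_iX_ir_i^2\Big)^{1/2}.\tag{8}$$
Both $X_i$ and $r_i$ increase with $|u_i|$. So the right side is at most $P/\bar r$, where $\bar r^2=M^{-1}\sum r_i^2\ge P^{2/M}$. Since $dP=-\frac M2P(1-\bar r^2)\,dt/t$, the loss at fixed $z$ is at most
$$\frac2M\int_0^1\frac{dP}{\bar r(1+\bar r)}\le2\int_0^1\frac{w^{M-2}}{1+w}\,dw,$$
which is the right side of (7).

The width $M=9$ requires a sharper estimate. From now on $L=L(t)=Er$. Let $E_t$ denote the average in which each $u_i$ is reweighted by $r_i/L$, and put $\eta_i=X_ir_i^2\in[0,1]$. By Jensen's inequality, the mean of (8) is at most
$$L^9\Big(1+9E_t\frac{X_1(1-r_1^2)}{\eta_1+\dots+\eta_9}\Big)^{1/2}.$$
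By convexity, this can only increase if $\eta_2,\dots,\eta_9$ are replaced by independent Bernoulli variables of mean $p=E_t\eta$. If their sum is $j\ge1$, we use $1/(j+\eta_1)\le1/j-\eta_1/[j(j+1)]$. If it is zero, the quotient equals $ta_1^2$. The mean of (8) is therefore at most $L^9\sqrt{1+Z}$, with
$$Z=9E_t\Big[(1-p)^8ta^2+X(1-r^2)\sum_{j=1}^8\binom8jp^j(1-p)^{8-j}\Big(\frac1j-\frac{\eta}{j(j+1)}\Big)\Big].\tag{9}$$

Owing to (I)–(III), we need the integrals at only a few values of $\tau$. We now turn them into elementary series. Put $H=\ln4$ and $\omega=2\pi/H$, and let $C_E$ be Euler's constant. Poisson summation in $\ln t$ gives, for $Y>0$,
$$\ln Y=\frac H2-C_E+H\sum_{k\in\mathbb Z}\big(1_{k<0}-e^{-4^kY}\big)+\sum_{j\ne0}\Gamma(ij\omega)Y^{-ij\omega}.\tag{10}$$
The last sum is less than $0.00191$ in modulus.

If $Y$ contains an independent $\chi^2_n$ factor, averaging multiplies the modulus of the $j$-th term by at most $|\Gamma(n/2+ij\omega)|/\Gamma(n/2)$. This is below $0.14$ for $n\le10$. Both $|Dy|^2$ and $|\Pi Dy|^2$ contain such a factor, and the $w_i$ do not depend on $|y|$. From (10) and its derivative in $\ln Y$, with all terms taken at $t=4^k$, we obtain
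$$\begin{aligned}
N_M&\simeq H-C_E+H\sum_k(1_{k<0}-L^M),\\
\langle f\rangle_M&\simeq MH\sum_kL^{M-1}E[f\,r(1-r^2)/2],\\
R_8&\simeq H/2-C_E+H\sum_k\big(1_{k<0}-(Ee^{-tX})^8\big),\\
\Lambda_9&\lesssim H\sum_kL^9(\sqrt{1+Z}-1).
\end{aligned}\tag{11}$$
For $M\le10$ and $f\ge0$, the errors are at most $0.0003$, $0.13\%$, $0.00191$ and $0.0006$, respectively. The terms fall like $4^k$ as $k\to-\infty$. For large $k$ they are controlled by $L\le\Pr(|u|>U)+t^{-1/2}\cosh^2U$, valid for any $U$.

The remaining averages involve one Gaussian variable $u$. We take them by the trapezoidal rule on the points $u=jh$ with $h=\frac12\ln2$. At these points $a=2^{j+2}/(2^j+1)^2$ is rational, so the sums can be done by hand. Suppose an integrand is analytic and decaying in $|\operatorname{Im}u|\le d_0$, with absolute integral at most $I$ on each horizontal line. Then the error of the rule is at most $2I/(e^{2\pi d_0/h}-1)$ [9].

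Take $d_0=0.7$. In this strip $|\tanh u|\le1$, $|a^2|\le2.93$ and $|\arg a^2|\le2.8$. Hence $|1+ta^2|\ge\frac13\max(1,t|a^2|)$, and for $t=4^k$,
$$|1-r|\le\min(3,4t),\qquad|r(1-r^2)/2|\le\min(3,8t).$$
The error of a Gaussian average is at most $6.2\times10^{-6}e^{0.245/\tau}$ times the mean of the bound on the integrand in the strip.

Summed over $k$ in (11), these errors amount to less than $0.0006$ for $N_M$ and $0.0003$ for $\Lambda_9$. For $\langle f\rangle_M$ they amount to at most $0.001$ times the mean bound on $|f|$, or $0.0005$ times it when $\tau\ge1/4$. The factor $L^{M-1}$ adds a relative error below $0.1\%$.

For $R_8$ we need only a lower bound. The function $e^{-tX}=e^{-t}e^{t\operatorname{sech}^2u}$ is positive definite, so by Poisson summation the rule overestimates $Ee^{-tX}$. We use the rule for $t\le16$. For $t\ge64$ we use $Ee^{-tX}\le e^{-t/2}+(1+1.28\,t\tau)^{-1/2}$, which follows from $X\ge\min(0.64u^2,1/2)$.

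The results are in Tables I and II, and Table III displays one of the sums. With rounding included, the entries are correct within
$$0.001\ (N),\qquad0.005\ (\gamma),\qquad0.002\ (\rho),\qquad0.007\ (\kappa).$$
The true $R_8$ is at least its entry minus $0.002$, and the true $\Lambda_9$ is at most its entry plus $0.001$. Below, every allowance is taken in the unfavorable direction.

We can now prove part (a). Since $a_i\le1$, we always have $\limsup\lambda_l\le\ln(\beta/\beta_0)$. So we may assume $\beta>\beta_0>1$. For $M=8$ consider
$$V=\ln\frac{|v|^2}{|x|^2}-\mu\frac{(x\cdot v)^2}{|v|^2},\qquad\mu=\frac{\min(\beta^2,4)}{40}.$$
Before a layer, the subtracted term equals $8\mu\tau c^2/\beta^2$, which is at most $\min(\tau,4)c^2/5$.

To estimate that term after the layer, condition on all $|z_i|$ and $|\xi_i|$. The signs of the products $z_i\xi_i$ are then independent, and their means share the sign of $c$. The cross terms in $(x'\cdot v')^2$ thus have nonnegative mean. Hence the conditional mean of $(x'\cdot v')^2/|v'|^2$ is at least $\sum w_i'X_i$, where $w_i'=a_i^2\xi_i^2/|D\xi|^2$.

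By Jensen's inequality, $\ln|D\xi|^2-\mu\sum w_i'X_i\le\ln S$, with $S$ as in (II). Also $e^{-\mu X}\le1-(1-e^{-\mu})X$ gives $G(0)\le N_8-(1-e^{-\mu})\rho$. Together with (5), the conditional mean increment of $V$ obeys
$$E\,\Delta V\le F_8-(1-e^{-\mu})\rho+\Big[\frac{\min(\tau,4)}5-K(\kappa)\Big]_+.\tag{12}$$

We bound each term of (12) between neighboring rows of Table I. By (I), as functions of $s$, $R_8$ lies above its chord and $N_8$ lies below its tangent at the nearer end. So $F_8$ lies below a function that is linear on each half of the interval, and only the ends and the midpoint need to be checked. On $[4,6]$, for example, the worst value comes from the tangent at $\tau=6$ evaluated at the midpoint:
$$0.0084+\tfrac12(0.0923-0.158\ln1.5)<0.023.$$
For $\tau\ge9$ we use that $R_8$ increases. The sum $N_8+s$ has slope at most $0.047$ up to $\tau=12$, and it decreases afterwards because $\gamma_8(12)>1$. This gives the column "$F_8\le$".

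For the second term we use that $\rho$ increases and that $40\mu\ge\min\{\max(\tau,1),4\}$. This gives the last column.

For the third term we use that $K(\kappa)$ increases with $\tau$. At $\tau=\frac18,\frac14,\frac12,1,2,3$ it exceeds $0.036,\ 0.1,\ 0.2,\ 0.4,\ 0.6,\ 0.8$. The bracket is thus at most $0.014$ on $[\frac18,\frac14]$ and zero beyond. Adding the three bounds shows that (12) is below a negative constant for all $\tau\ge1/8$.

For $\tau\le1/8$ we use instead
$$E\,\Delta V\le E\ln|D\xi|^2+\tau c^2/5-(R_8-s).$$
The sum of the first two terms is convex in $\tau$. It equals $N_8(0)=1.9492\ldots$ at $\tau=0$. At $\tau=1/8$ it is at most $N_8(1/8)\le1.7447$, by (5) with $\mu=0$. It is therefore at most $N_8(0)-1.63\tau$, and (4) gives $E\,\Delta V\le-0.03\tau$. The same argument with $c=0$ gives $F_8\le-0.03\tau$. Altogether, for some $\delta>0$,
$$E\,\Delta V\le-\delta\min(\tau,1).\tag{13}$$

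For $M\le7$ we take $\mu=0$. Then (II) and (I) give $E\,\Delta V\le F_M\le F_7\le F_8$, which proves (13) for $\tau\le1$. By (I), $R_8-R_7\le\psi(4)-\psi(7/2)<0.153$, and $N_8-N_7$ increases. The values of $N_7$ in Table I then show that $F_8-F_7>0.013$ for $\tau\ge1$, and $F_8-F_7>0.028$ for $\tau\ge2$. These numbers exceed the bounds on $F_8$ on $[1,2]$ and on $[2,\infty)$, respectively. So (13) holds for every $M\le8$.

By (4), the mean increment of $\ln|x|^2$ is at least $2\ln(\beta/\beta_0)-2\tau$. As $|x|^2\le M$, it follows that $\liminf\bar\tau\ge\ln(\beta/\beta_0)$. Moreover, $\min(\tau,1)\ge\tau/\beta^2$, and $\ln|v|^2-V$ is bounded above. Summing (13) with each basis vector as $v^0$, we find
$$\limsup2\lambda_l\le-\delta\beta^{-2}\ln(\beta/\beta_0)<0.$$
This proves (a).

For part (b), let $\beta=3$. The next value of $\tau$ has conditional mean $9m(\tau)$, where $m=EX$ is concave in $\tau$. The trapezoidal rule gives $m(6)=0.6939$ and $m'(6)=E[3a^2-2a]=0.0226$, both within $10^{-4}$. Bounding $m$ by its tangent at $\tau=6$, we obtain $\limsup\bar\tau\le6.31$. By convexity, $N_M$ lies above the decreasing line
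$$T_M(\tau)=N_M(6)-\gamma_M(6)(\tau/6-1).$$

Suppose $M\ge10$. The quantity $N_M-\ln M$ increases with $M$, because a mean of $M+1$ terms is the average of its leave-one-out means and the logarithm is concave. By (7), $\Lambda_M<0.1173$. Hence (6) and Table II give
$$\liminf2\lambda_l\ge\ln0.9+T_{10}(6.31)-0.1173\ge-0.1054+0.2237-0.1173>0.$$

Now let $M=9$, so that $g=1$. The product $\tau^{9/2}\Lambda_9$ is the integral of a nonnegative function against $e^{-|u|^2/2\tau}$. By Hölder's inequality it is log-convex in $1/\tau$. For $1/\tau=\theta/\tau_1+(1-\theta)/\tau_2$ with $0\le\theta\le1$, this gives
$$\Lambda_9(\tau)\le\big(\tau_1^\theta\tau_2^{1-\theta}/\tau\big)^{9/2}\max\{\Lambda_9(\tau_1),\Lambda_9(\tau_2)\}.$$
If $1\le\tau_2/\tau_1\le4/3$, the prefactor is at most $[64/(81e\ln\frac43)]^{9/2}<1.048$. Table II therefore yields $\Lambda_9\le0.056$ on $[4,9]$ and $\Lambda_9\le0.059$ on $[3,4]$. For $\tau\le3$, (7) gives $\Lambda_9\le0.133$.

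The larger losses at small $\tau$ are covered by the gap $N_9-T_9$. By convexity this gap is nonnegative, and it decreases on $(0,6]$. By Table II it exceeds $0.03$ at $\tau=4$ and $0.09$ at $\tau=3$. Thus $N_9-\Lambda_9\ge T_9-0.056$ on all of $(0,9]$, and (6) gives
$$\liminf2\lambda_l\ge T_9(6.31)-0.056\ge0.0584-0.056>0.$$
This completes the proof.

Is the number 9, then, common to all sigmoids? It is not. Replace tanh by
$$\phi(u)=\int_0^u\exp(1-e^{w^4})\,dw.$$
Like tanh, this function is odd, analytic, strictly increasing, bounded by one and concave for $u>0$, and it has $\phi'(0)=1$. For $\beta\le\beta_0$ the exponent is again nonpositive.

For $\beta>\beta_0$, the bound (4) holds with another constant in front of $\tau$. So a positive fraction of the layers have $\tau\ge\tau_0$, for some $\tau_0>0$. In each such layer,
$$\ln\max_i\phi'(u_i)\le1-\exp(\tau_0^2\min_iz_i^4),$$
and the right side has mean $-\infty$. Hence $\lambda_l\to-\infty$, and this network is not chaotic at any width or steepness.

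In summary, the critical number of the network (1) is 9, at the upper end of $7\pm2$. It results from a balance between the stretching by unsaturated units, the fluctuations of that stretching, and the alignment of perturbations with the signal. Because the balance depends on the shape of the sigmoid, no count involving $M$ alone can fix it.

The folding reported in Ref. [1] for $M=8$ and $\beta=3$ does not correspond to a positive exponent at infinite depth. The contraction there is slow, since (6) and (7) give $\liminf\lambda_l>-0.09$. This may explain why simulations of finite depth suggested a smaller number. Our theorem does not cover the variants with uniform couplings or random thresholds, and we draw no conclusion from it about human memory.

**TABLE I.** The series (11) for $M=8$. The last two columns are bounds that include all error allowances. They hold from the given $\tau$ to the next one, and up to infinity in the last row. The same series give $N_7(1)=0.9025$, $N_7(2)=0.5094$ and $\gamma_8(12)>1.05$.

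| $\tau$ | $N_8$ | $R_8$ | $\gamma_8$ | $\rho$ | $\kappa$ | $F_8\le$ | $(1-e^{-\mu})\rho\ge$ |
|---|---|---|---|---|---|---|---|
| 1/8 | 1.7437 | −0.3061 | 0.172 | 0.079 | 0.747 | −0.013 | 0.0019 |
| 1/4 | 1.5930 | 0.2481 | 0.267 | 0.118 | 0.605 | −0.019 | 0.0028 |
| 1/2 | 1.3708 | 0.7234 | 0.376 | 0.160 | 0.447 | −0.015 | 0.0039 |
| 1 | 1.0713 | 1.1058 | 0.489 | 0.200 | 0.305 | 0.004 | 0.0048 |
| 2 | 0.6927 | 1.3948 | 0.605 | 0.237 | 0.198 | 0.011 | 0.0114 |
| 3 | 0.4325 | 1.5256 | 0.680 | 0.260 | 0.153 | 0.017 | 0.0186 |
| 4 | 0.2285 | 1.6037 | 0.739 | 0.278 | 0.128 | 0.023 | 0.0262 |
| 6 | −0.0904 | 1.6960 | 0.837 | 0.304 | 0.101 | 0.009 | 0.0287 |
| 9 | −0.4533 | 1.7705 | 0.958 | 0.335 | 0.081 | −0.010 | 0.0316 |

**TABLE II.** The series (11) for $M=9$. The same series give $\gamma_9(6)=0.791$, $N_{10}(6)=0.2640$ and $\gamma_{10}(6)=0.755$.

| $\tau$ | 3 | 4 | 5 | 6 | 7 | 9 |
|---|---|---|---|---|---|---|
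| $N_9$ | 0.5985 | 0.4034 | | 0.1006 | | |
| bound on $\Lambda_9$ | 0.0551 | 0.0524 | 0.0512 | 0.0507 | 0.0506 | 0.0508 |

**TABLE III.** The main terms of the series for $\Lambda_9$ at $\tau=6$. All other $k$ together add $0.0003$ to the sum of the last row.

| $k$ | −3 | −2 | −1 | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|---|---|---|
| $L$ | 0.9984 | 0.9936 | 0.9765 | 0.9279 | 0.8366 | 0.7233 | 0.6114 | 0.510 |
| $p$ | 0.694 | 0.695 | 0.697 | 0.702 | 0.711 | 0.719 | 0.721 | 0.717 |
| $Z$ | 0.0010 | 0.0040 | 0.0147 | 0.0454 | 0.104 | 0.178 | 0.252 | 0.32 |
| $L^9(\sqrt{1+Z}-1)$ | 0.0005 | 0.0019 | 0.0059 | 0.0115 | 0.0102 | 0.0046 | 0.0014 | 0.0004 |

[1] S. Ishihara and K. Kaneko, Phys. Rev. Lett. **94**, 058102 (2005); arXiv:nlin/0409039.

[2] G. A. Miller, Psychol. Rev. **63**, 81 (1956).

[3] B. Poole, S. Lahiri, M. Raghu, J. Sohl-Dickstein and S. Ganguli, NeurIPS (2016); S. S. Schoenholz, J. Gilmer, S. Ganguli and J. Sohl-Dickstein, ICLR (2017).

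[4] K. Tamai, T. Okubo, T. V. T. Duy, N. Natori and S. Todo, arXiv:2307.02284.

[5] A. Caesar, *Finite-width shift of the edge of chaos in deep neural networks*, arXiv:2611.06582.

[6] J. E. Cohen and C. M. Newman, Ann. Probab. **12**, 283 (1984); M. Gurbuzbalaban and Y. Hu, arXiv:2005.11878; C. Kogler, T. Schwarz and S. Kittle, arXiv:2602.10949.

[7] B. Avelin, arXiv:2608.15914.

[8] T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955).

[9] L. N. Trefethen and J. A. C. Weideman, SIAM Rev. **56**, 385 (2014), Theorem 5.1.
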